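\documentclass[leqno,10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\al}{\alpha}
\newcommand{\ve}{\varepsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\Len}{\mathcal L}
\newcommand{\Ret}{\mathfrak R}
\newcommand{\Par}{\mathfrak I^N}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{A short proof of symbolic dynamics for the anisotropic $N$-centre problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Barutello, Canneori and Terracini proved that the planar $N$-centre problem with positive, homogeneous, anisotropic potentials has a symbolic dynamics at every small negative energy, and a collision-less one when the homogeneity degrees exceed certain thresholds. We give a short proof of these results. Solutions are still glued from outer and inner arcs, but the study of collision orbits is replaced by two comparisons of Jacobi lengths. The first keeps the junction points in the interior of their intervals. The second excludes collisions, through a shortcut along a fixed loop on a double cover of the plane.
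\end{abstract}

\maketitle

\section{Introduction and main results}

This paper gives a short proof of the results of Barutello, Canneori and Terracini \cite{BCT} on chaotic motions in the field of $N$ fixed anisotropic centres. Such potentials go back to Gutzwiller's model of an electron bound to an impurity in a semiconductor \cite{Gut}. Their collisions cannot in general be regularized \cite{Dev}, so a basic tool for Newtonian centres is missing.

We identify $\R^2$ with $\mathbb C$ and write $B_r$ for the open disc of radius $r$ about the origin. Given $N\ge2$ distinct points $c_1,\dots,c_N$, let
\[
V(x)=\sum_{j=1}^NV_j(x-c_j),\qquad V_j(re^{i\vt})=r^{-\al_j}U_j(\vt),\qquad 0<\al_1\le\dots\le\al_N,
\]
where each $U_j$ is positive, $2\pi$-periodic and of class $\mathcal C^2$. For $h>0$ we study
\begin{equation}\label{eq:motion}
\ddot x=\nabla V(x),\qquad \tfrac12|\dot x|^2-V(x)=-h,
\end{equation}
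and we denote by $\mathcal E_h$ the energy shell $\{(x,v):\frac12|v|^2-V(x)=-h\}$.

\begin{definition}
A \emph{collision solution} is a path of class $H^1_{\rm loc}$ that meets the centres on a null set of times and solves \eqref{eq:motion} classically elsewhere. It is \emph{collision-less} if that set is empty.

A continuous map $\Ret$ of a metric space $\Pi$ to itself has a \emph{symbolic dynamics} with the finite set of symbols $\mathcal S$ if there is a continuous surjection $\pi\colon\Pi\to\mathcal S^\Z$ with $\pi\circ\Ret=T_r\circ\pi$. Here $T_r((s_k))=(s_{k+1})$ and $\mathcal S^\Z$ has the product topology.
\end{definition}

Put $\al=\al_1$ and $U=\sum_{\al_j=\al}U_j$, so that $V$ behaves like $r^{-\al}U(\vt)$ at infinity. We always assume
\begin{equation}\label{V}\tag{$V$}
\al<2,\quad\text{and $\Xi\subset[0,2\pi)$ is a set of $m\ge1$ global minimum points of $U$ at which $U''>0$.}
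\end{equation}

The first theorem allows collisions. Beyond a collision a solution is not determined by its initial datum, so the expression ``possibly collisional first return map'' of \cite{BCT} needs a definition, which is not spelled out there. We use it for a homeomorphism of a subset of $\mathcal E_h$ each of whose orbits lies on a single collision solution, and consists of one point on each of the successive excursions of that solution outside a fixed disc.

\begin{theorem}\label{thm:coll}
Assume \eqref{V} with $m\ge2$. For every sufficiently small $h>0$ there are a compact set $\Pi_h\subset\mathcal E_h$ and a possibly collisional first return map $\Ret\colon\Pi_h\to\Pi_h$ that has a symbolic dynamics with set of symbols $\Xi$.
\end{theorem}

The object behind this statement is a compact set of collision solutions, on which the return map is a time shift (Proposition \ref{prop:X}). Placing it inside $\mathcal E_h$ is a formal step, in which the position of a point along its excursion records how the solution is to be continued. When collisions occur, we do not claim that the datum at the moment of leaving the disc determines the symbols.

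To exclude collisions, \cite{BCT} assumes that
\begin{equation}\label{Val}\tag{$V_\al$}
\text{each $U_j$ has a non-degenerate global minimum point $\vt_j$, and }\al_j>\bar\al(U_j,\vt_j,\vt_j+4\pi).
\end{equation}
The threshold $\bar\al\in(0,2)$ is due to Barutello, Terracini and Verzini \cite{BTV}. In Appendix \ref{app} we recall its definition and deduce from it the only consequence of \eqref{Val} that we use. For $\al_j<2$ set
\[
\Len_j(\gamma)=\int_\gamma\sqrt{2V_j}\,ds,\qquad d_j(r)=\sqrt{2\min U_j}\int_0^r s^{-\al_j/2}\,ds .
\]
Thus $d_j(r)$ is the $\Len_j$-length of a fall from distance $r$ along a ray where $U_j$ is minimal. The consequence is that going twice around a centre can be shorter than falling in and coming back:
\begin{equation}\label{L}\tag{$L$}
\begin{gathered}
\text{for each $j$ with $\al_j<2$ there is a loop $\Gamma_j$ in $\R^2\setminus\{0\}$, based on the unit circle}\\
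\text{and with winding number $2$ about the origin, such that }\Len_j(\Gamma_j)<2d_j(1).
\end{gathered}
\end{equation}

Let $\Par$ be the set of non-constant vectors in $\{0,1\}^N$. Each $l\in\Par$ splits the centres into two non-empty groups. This gives a two-to-one map from $\Par$ onto the set $\mathcal P$ of such partitions.

\begin{theorem}\label{thm:per}
Assume \eqref{V}, and \eqref{Val} or merely \eqref{L}. There are intervals $I(\xi)=[\xi-\delta,\xi+\delta]$, $\xi\in\Xi$, disjoint modulo $2\pi$, and a number $\bar h>0$ with the following property. For each $h\in(0,\bar h)$ there is $\bar R>0$ such that every finite word $(\xi_k,l^k)_{k=0}^{n-1}$ in $\Xi\times\Par$ is realized by a periodic collision-less solution $x$ of \eqref{eq:motion}. That is, $x$ has period $t_{2n}-t_0$ and meets $\partial B_{\bar R}$ at consecutive times $t_0<\dots<t_{2n}$, and for $k=0,\dots,n-1$:
\begin{itemize}
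\item on $(t_{2k},t_{2k+1})$ it lies outside $B_{\bar R}$, and both ends of this arc have argument in $I(\xi_k)$;
\item on $(t_{2k+1},t_{2k+2})$ it lies in $B_{\bar R}$, has no self-intersections, and separates the centres $c_j$ with $l^k_j=0$ from those with $l_j^k=1$.
\end{itemize}
\end{theorem}

In \cite{BCT} the periodic solutions are called free of self-intersections. What is proved there, as here, is that each passage through the disc has this property. Different passages may be forced to meet, for instance if they realize the partitions $\{c_1,c_2\},\{c_3,c_4\}$ and $\{c_1,c_3\},\{c_2,c_4\}$.

\begin{theorem}\label{thm:symb}
In the setting of Theorem \ref{thm:per}, let $h\in(0,\bar h)$. The section $\{(x,v)\in\mathcal E_h:|x|=\bar R,\ \langle x,v\rangle>0\}$ contains a compact set $\Pi_h$ of initial data of collision-less solutions which is invariant under the first return map. On $\Pi_h$ this map has a symbolic dynamics with set of symbols $\Xi\times\Par$. In particular it has one
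\begin{itemize}
\item[$(i)$] with set of symbols $\mathcal Q=\mathcal P\times\Xi$, which has at least two elements if $N\ge3$ or $m\ge2$;
\item[$(ii)$] with set of symbols $\{c_1,c_2\}$, if $N=2$ and $m=1$.
\end{itemize}
\end{theorem}

These three statements cover the four main theorems of \cite{BCT}.

For Newtonian centres and positive energy, chaotic motions have been known since the work of Bolotin \cite{Bol} and of Klein and Knauf \cite{KK}. Other isotropic singularities are treated in \cite{BK,BC}, at energies for which the Jacobi metric does not degenerate. Small negative energies were reached by Soave and Terracini \cite{ST}, whose method was extended to anisotropic centres in \cite{BCT}.

We take from \cite{ST,BCT} the rescaling, the division into outer and inner arcs, the constraint on the parities of the winding numbers, the reversal of loops, and the minimization over the junction points. Bolotin and Kozlov \cite{BK} work with the Jacobi length in convex domains, use branched covers of Levi-Civita type, and keep minimizers away from isotropic singularities by a strict shortcut inequality. Our Section \ref{sec:inner} follows that point of view. The term-by-term comparison in Section \ref{sec:glue} is the variational form of the anti-integrable limit of Aubry and Abramovici \cite{AA}; see also \cite{BT}.

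\subsection{Outline of the proof}
After a rescaling (Section \ref{sec:scaling}) the centres lie close to the origin, inside a fixed disc that is convex for the Jacobi metric. The length of an outer arc has a strict local minimum when both ends point in a direction of $\Xi$ (Section \ref{sec:outer}). Inner arcs are shortest paths with prescribed parities (Section \ref{sec:inner}), and the two comparisons concern them.

The first is Lemma \ref{lem:move}: moving an end of an inner arc to a direction of $\Xi$ costs almost nothing. It follows that optimal junction points are interior (Section \ref{sec:glue}). In \cite{BCT} this step requires estimates of the velocities at the ends, obtained from a stable manifold in McGehee coordinates.

The second is Proposition \ref{prop:nocoll}: an inner arc passing close to a centre can be shortened along a small copy of $\Gamma_j$. This replaces the foliation by minimal collision arcs, the curved sectors and the blow-up arguments of \cite{BCT}.

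We never need the inner arcs to be unique, or their length to be differentiable, a point that required a separate argument in \cite{STadd}. Section \ref{sec:symb} concludes by compactness.

\section{A rescaling and the choice of the disc}\label{sec:scaling}

Let $\ve=h^{1/\al}$ and $c_j'=\ve c_j$. The substitution $y(t)=\ve x(\ve^{-1-\al/2}t)$ turns \eqref{eq:motion} into
\begin{equation}\label{eq:resc}
\ddot y=\nabla V^\ve(y),\qquad\tfrac12|\dot y|^2-V^\ve(y)=-1,\qquad\text{where}\quad V^\ve(y)=\sum_j\ve^{\al_j-\al}V_j(y-c_j').
\end{equation}
From now on, solutions are those of \eqref{eq:resc} and centres are the points $c_j'$. As $\ve\to0$, the potential $V^\ve$ converges to $V^0=r^{-\al}U(\vt)$ in $\mathcal C^2_{\rm loc}(\R^2\setminus\{0\})$.

Fix $R>0$ so small that $(2-\al)(3R)^{-\al}\min U_1>2$, and set $\bar R=R/\ve$. For small $\ve$ the centres lie in $B_R$ and
\begin{equation}\label{eq:convex}
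\inf_{B_{2R}}V^\ve>1,\qquad\qquad 2(V^\ve-1)+\langle y,\nabla V^\ve\rangle>0\quad\text{for }R\le|y|\le2R .
\end{equation}
The first inequality holds because $V^\ve(y)\ge V_1(y-c_1')$. The second holds because for $\ve=0$ its left side is $(2-\al)V^0-2$.

The Jacobi length of a rectifiable path is
\[
\Len(\gamma)=\int_\gamma w\,ds,\qquad w=w_\ve=\sqrt{2(V^\ve-1)},
\]
with $w=+\infty$ at the centres. By the Maupertuis--Jacobi principle, a locally shortest path in the region $0<w<\infty$ becomes a solution when parametrized so that $|\dot y|=w(y)$. Along a solution $\Len=\int|\dot y|^2dt$. We write $\omega=\langle\dot y,iy\rangle=r^2\dot\vt$ for the angular momentum.

The second expression in \eqref{eq:convex} equals $\frac1{2r}\partial_r(r^2w^2)$, and along a solution it equals $\frac12\frac{d^2}{dt^2}|y|^2$. Hence:
\begin{itemize}
\item[(C1)] radial projection of the annulus $R\le|y|\le2R$ onto $\partial B_R$ does not increase Jacobi lengths;
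\item[(C2)] along a solution, $|y|$ has no local maximum with value $R$.
\end{itemize}

\section{Outer dynamics}\label{sec:outer}

\begin{proposition}\label{prop:outer}
There are $\delta,\kappa>0$ such that the intervals $I(\xi)=[\xi-\delta,\xi+\delta]$, $\xi\in\Xi$, are disjoint modulo $2\pi$ and the following holds for all small $\ve$. For each $\xi\in\Xi$ there is a $\mathcal C^1$ family of solutions $y\colon[0,T]\to\R^2$, with parameters $(\phi,\psi)\in I(\xi)^2$ and $T=T(\phi,\psi)>0$, that go from $Re^{i\phi}$ to $Re^{i\psi}$, are transversal to $\partial B_R$ at both ends, and satisfy $|y|>R$ in between. Their lengths $S(\phi,\psi)$ satisfy
\begin{gather}
\partial_\phi S=-\omega(0),\qquad\partial_\psi S=\omega(T),\label{eq:dS}\\
S(\phi,\psi)\ge S(\xi,\xi)+3\kappa\quad\text{on the boundary of }I(\xi)^2.\label{eq:gap}
\end{gather}
We call these solutions \emph{outer arcs}.
\end{proposition}

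\begin{proof}
Let first $\ve=0$. Since $U'(\xi)=0$, there is a radial solution $r(t)e^{i\xi}$ that leaves $\partial B_R$ transversally, comes to rest, and returns at a time $T_0$. The equations $\dot\vt=r^{-2}\omega$, $\dot\omega=r^{-\al}U'(\vt)$, linearized along it, read
\[
\dot\theta=r^{-2}\nu,\qquad\dot\nu=r^{-\al}U''(\xi)\theta .
\]
Every non-zero solution of this system satisfies
\begin{equation}\label{eq:pos}
\theta(T_0)\nu(T_0)-\theta(0)\nu(0)=\int_0^{T_0}\big(r^{-2}\nu^2+r^{-\al}U''(\xi)\theta^2\big)\,dt>0 .
\end{equation}

Now let $\ve\ge0$ be small, and consider the solution leaving $B_R$ at $Re^{i\phi}$ with angular momentum $\omega(0)$, where $(\phi,\omega(0))$ is close to $(\xi,0)$. It returns transversally at a time $T$ and a point $Re^{i\psi}$. The map $(\phi,\omega(0))\mapsto(\psi,\omega(T))$ is $\mathcal C^1$, and it depends continuously on $\ve$ together with its differential. At $(\xi,0)$ and $\ve=0$ this differential is $(\theta(0),\nu(0))\mapsto(\theta(T_0),\nu(T_0))$. The variation of $T$ does not contribute, because $\vt$ and $\omega$ are constant on the radial solution.

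Taking $\theta(0)=0$ in \eqref{eq:pos} gives $\partial\psi/\partial\omega(0)\ne0$. By the implicit function theorem we can use $(\phi,\psi)$ as parameters, in a neighbourhood of $(\xi,\xi)$ independent of $\ve$. Since $S=\int_0^T(\frac12|\dot y|^2+V^\ve(y)-1)\,dt$ and the energy is $-1$, the first variation formula gives \eqref{eq:dS}.

By \eqref{eq:dS}, $S$ is of class $\mathcal C^2$. For $\ve=0$ it has a critical point at $(\xi,\xi)$, and its Hessian there, evaluated on $(\theta(0),\theta(T_0))$, is the left side of \eqref{eq:pos}. So $(\xi,\xi)$ is a strict local minimum, and for suitable $\delta,\kappa$ the inequality \eqref{eq:gap} holds with $4\kappa$ in place of $3\kappa$. Finally, $S$ converges uniformly as $\ve\to0$.
\end{proof}

\section{Inner dynamics}\label{sec:inner}

\subsection{Shortest paths with prescribed parities}
Let $\psi,\phi\in\R$, and let $\gamma$ be a rectifiable path in $\overline{B}_{2R}$ from $Re^{i\psi}$ to $Re^{i\phi}$. We close it to a loop $\hat\gamma$ by following $Re^{i\vt}$ as $\vt$ goes from $\phi$ to $\psi$. For $l\in\Par$, we say that $\gamma\in K_l(\psi,\phi)$ if, for every $j$,
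\[
\text{either $\hat\gamma$ passes through $c_j'$, or its winding number about $c_j'$ is congruent to $l_j$ modulo $2$.}
\]
This condition is preserved under uniform limits, also when $\psi$ and $\phi$ vary. The condition at $c_j'$ is not affected by changing a piece of $\gamma$ within a disc that does not contain $c_j'$. Put
\[
D_l(\psi,\phi)=\inf\{\Len(\gamma):\gamma\in K_l(\psi,\phi)\}.
\]
This number is finite, since parities can be adjusted by small loops around the centres. Reversing paths shows that $D_l$ is symmetric, and appending arcs of $\partial B_R$ shows that it is Lipschitz. It is $4\pi$-periodic in each variable, hence bounded.

\begin{lemma}\label{lem:exist}
The infimum $D_l(\psi,\phi)$ is attained by a path in $\overline B_R$. Every minimizer in $\overline B_R$, parametrized so that $|\dot y|=w(y)$, is a collision solution $y\colon[0,T]\to\R^2$ with $|y|<R$ on $(0,T)$. Moreover, as $s\to0$,
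\begin{equation}\label{eq:dD}
\begin{aligned}
D_l(\psi+s,\phi)&\le D_l(\psi,\phi)-s\,\omega(0)+o(s),\\
D_l(\psi,\phi+s)&\le D_l(\psi,\phi)+s\,\omega(T)+o(s).
\end{aligned}
\end{equation}
We call these solutions \emph{inner arcs of type $l$}.
\end{lemma}

\begin{proof}
Radial projection preserves $K_l(\psi,\phi)$, so by (C1) there is a minimizing sequence $\gamma_n$ in $\overline B_R$. Parametrize $\gamma_n$ on $[0,1]$ with constant Euclidean speed $v_n$. The speeds are bounded because $\inf_{B_{2R}}w>0$. Along a subsequence, $v_n\to v$ and $\gamma_n$ converges uniformly to a path $\gamma\in K_l(\psi,\phi)$ with $|\dot\gamma|\le v$. By Fatou's lemma,
\[
\Len(\gamma)\le v\int_0^1w(\gamma)\le\liminf v_n\int_0^1w(\gamma_n)=D_l(\psi,\phi).
\]

Now take any minimizer in $\overline B_R$. It meets the centres for a null set of values of the arclength, so $t=\int ds/w$ is an admissible parameter, and $\int|\dot y|^2dt=\Len(y)<\infty$. Competitors may range in $\overline B_{2R}$, so away from the centres $y$ is locally shortest without any constraint. It is therefore a collision solution, and (C2) gives $|y|<R$ on $(0,T)$.

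For \eqref{eq:dD}, use the competitor $e^{is\chi(t)}y(t)$, where the smooth function $\chi$ equals $1$ at one end of $[0,T]$ and vanishes outside a small neighbourhood of that end. By the first variation formula, the derivative of its length at $s=0$ is $[\chi\omega]_0^T$.
\end{proof}

Here is the first comparison. The constant $\kappa$ is that of Proposition \ref{prop:outer}.

\begin{lemma}\label{lem:move}
If $\ve$ is small enough, then $D_l(\psi,\xi)\le D_l(\psi,\phi)+\kappa$ for all $\psi,\phi\in\R$, $\xi\in\Xi$ and $l\in\Par$.
\end{lemma}

\begin{proof}
For $\ve=0$ the Jacobi length of $\partial B_\rho$ is $O(\rho^{1-\al/2})$. Fix $\rho<R$ for which it is less than $\kappa/2$. For small $\ve$ this remains true, the centres lie in $B_\rho$, and $|w_\ve-w_0|\le\kappa/(4R)$ on the annulus $\rho\le|y|\le R$.

An inner arc in $K_l(\psi,\phi)$ must enter $B_\rho$. Otherwise its loop would miss the centres and have the same winding number about all of them, whereas $l$ is not constant. Consider its final piece, from the last time it meets $\partial B_\rho$. Since $\xi$ is a global minimum point of $U$, we have $w_0(y)\ge w_0(|y|e^{i\xi})$. So this piece has length at least $\int_\rho^Rw_0(re^{i\xi})\,dr-\kappa/4$.

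Replace it by an arc of $\partial B_\rho$ ending at $\rho e^{i\xi}$, followed by the radial segment to $Re^{i\xi}$. The segment has length at most $\int_\rho^Rw_0(re^{i\xi})\,dr+\kappa/4$, so the total length grows by at most $\kappa$. The loop has been changed only outside $B_\rho$, so all its winding numbers change by the same integer. This integer is even for one of the two ways of going around $\partial B_\rho$, and with that choice the new path belongs to $K_l(\psi,\xi)$.
\end{proof}

From now on $\ve>0$ is fixed, and small enough for all the preceding statements. This determines $\bar h$.

\subsection{Absence of collisions and of self-intersections}
Here is the second comparison.

\begin{proposition}\label{prop:nocoll}
Assume \eqref{L}. Then every inner arc is collision-less.
\end{proposition}

\begin{proof}
Fix $j$, and move the origin to $c_j'$. If $\al_j\ge2$, then $w\ge C/|y|$ near the origin and no path of finite length reaches it (Gordon's observation \cite{Gor}). So let $\al_j<2$, and write $\Gamma=\Gamma_j$, $d=d_j$ and $c=2d(1)-\Len_j(\Gamma)>0$.

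\emph{Sub-arcs of $\Gamma$ are shortcuts.} Any path from $p$ to $q$ has $\Len_j$-length at least $|d(|p|)-d(|q|)|$. Regard $\Gamma$ as a path that starts and ends at its base point, and let $\sigma$ be a sub-arc with ends $p$ and $q$. The two remaining pieces of $\Gamma$ join $p$ and $q$ to the unit circle, so
\[
\Len_j(\sigma)\le\Len_j(\Gamma)-\big(d(1)-d(|p|)\big)-\big(d(1)-d(|q|)\big)=d(|p|)+d(|q|)-c .
\]
Choose $0<\rho<\min|\Gamma|$ with $d(\rho)\le c/4$. A path $\tau$ from $p$ to $q$ that enters $B_\rho$ satisfies
\[
\Len_j(\tau)\ge d(|p|)+d(|q|)-2d(\rho)\ge\Len_j(\sigma)+c/2 .
\]
Hence $\Len_j(\sigma)\le\mu\Len_j(\tau)$, where $\mu=\Len_j(\Gamma)/(\Len_j(\Gamma)+c/2)<1$. This inequality is invariant under dilations.

The ratio $w/\sqrt{2V_j}$ has a positive limit at the origin. Take a small closed disc $\Delta$ about the origin, containing no other centre, on which the infimum of this ratio exceeds $\mu$ times its supremum. Take $\lambda>0$ such that $\lambda\Gamma$ lies in the interior of $\Delta$. Then:
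\begin{itemize}
\item[$(*)$] a sub-arc of $\lambda\Gamma$ has smaller $\Len$-length than any path in $\Delta$ that has the same ends and enters $B_{\lambda\rho}$.
\end{itemize}

\emph{A shortcut with the right parity exists.} Suppose that an inner arc $y$ of type $l$ enters $B_{\lambda\rho}$. The condition at $c_j'$ in the definition of $K_l$ says exactly that $\hat y$ has a continuous square root $z$ whose final value is $(-1)^{l_j}$ times its initial value. Indeed, if $\hat y$ passes through the origin, the sign of the root can be changed there at will.

Since $\lambda\Gamma$ winds twice about the origin, it has a continuous square root $\tilde\Gamma$ which is closed and winds once. So $\tilde\Gamma$ separates the disc $\{|z|^2<\lambda\rho\}$ from the circle $\{z^2\in\partial\Delta\}$. During a visit of $y$ to $\Delta$ that reaches $B_{\lambda\rho}$, the path $z$ must therefore meet $\tilde\Gamma$ both on the way in and on the way out. Replace the piece of $z$ between these two times by the sub-arc of $\tilde\Gamma$ with the same ends, and take squares.

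The ends of $z$ are unchanged and so is the path outside $\Delta$. Hence the new path is in the same class $K_l$ as $y$. By $(*)$ it is shorter, a contradiction.
\end{proof}

\begin{lemma}\label{lem:simple}
A collision-less inner arc $y$ of type $l$ is injective, except that its two ends may coincide. It separates the centres with $l_j=0$ from those with $l_j=1$.
\end{lemma}

\begin{proof}
Suppose that $y(a)=y(b)$ with $0<a<b<T$. Running through the loop $y|_{[a,b]}$ backwards preserves the length and changes the winding numbers by even integers. The result is again a collision-less inner arc, hence of class $\mathcal C^1$, and so $\dot y(a)=-\dot y(b)$. By uniqueness for the Cauchy problem, $y(a+t)=y(b-t)$. Then $\dot y$ vanishes at $(a+b)/2$, which is impossible because $w>0$ on $B_R$.

Thus $y$ cuts $B_R$ into two components. The winding number of $\hat y$ is constant on each of them and jumps by one across $y$.
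\end{proof}

\section{Glueing the arcs}\label{sec:glue}

We say that a collision solution $y\colon\R\to\R^2$ \emph{follows} the sequence $(\xi_k,l^k)_{k\in\Z}$ in $\Xi\times\Par$ if there are increasing times $(t_k)_{k\in\Z}$, with $t_0=0$, and angles $\phi_k,\psi_k\in I(\xi_k)$ such that:
\begin{itemize}
\item on $[t_{2k},t_{2k+1}]$, $y$ is the outer arc with parameters $(\phi_k,\psi_k)$;
\item on $[t_{2k+1},t_{2k+2}]$, $y$ is an inner arc of type $l^k$ in $K_{l^k}(\psi_k,\phi_{k+1})$.
\end{itemize}

\begin{theorem}\label{thm:glue}
Assume \eqref{V}. Every $n$-periodic sequence in $\Xi\times\Par$ is followed by a collision solution of period $t_{2n}$.
\end{theorem}

\begin{proof}
With indices modulo $n$, minimize the continuous function
\[
\mathbf L=\sum_{k=0}^{n-1}\big(S(\phi_k,\psi_k)+D_{l^k}(\psi_k,\phi_{k+1})\big)
\]
on the compact set $\prod_kI(\xi_k)^2$. Suppose that, at a minimum point, some pair $(\phi_k,\psi_k)$ lies on the boundary of its square, and replace it by $(\xi_k,\xi_k)$. By \eqref{eq:gap} the corresponding term $S$ decreases by at least $3\kappa$. By Lemma \ref{lem:move} and the symmetry of $D_l$, each of the two changes of angle increases the terms $D_l$ by at most $\kappa$. So $\mathbf L$ decreases, a contradiction. The minimum point is therefore interior.

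Join the corresponding points of $\partial B_R$ by the outer arcs and by any choice of inner arcs. Let $\omega^-$ and $\omega^+$ be the angular momenta just before and just after a junction. Moving that junction by an angle $s$ and using \eqref{eq:dS} and \eqref{eq:dD}, we get
\[
0\le s(\omega^--\omega^+)+o(s)
\]
for both signs of $s$. Hence $\omega^-=\omega^+$. The two speeds agree because the energies do, so the radial velocities agree up to sign. They cannot have opposite signs, since one arc lies inside the circle and the other outside. The velocity is thus continuous at every junction, and the closed path is a collision solution.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:per}]
By Lemma \ref{lem:threshold}, \eqref{Val} implies \eqref{L}. Apply Theorem \ref{thm:glue}, Proposition \ref{prop:nocoll} and Lemma \ref{lem:simple}, and undo the rescaling.
\end{proof}

\section{Construction of the symbolic dynamics}\label{sec:symb}

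Let $X$ be the set of all collision solutions that follow some sequence, with the topology of locally uniform convergence. The $t_k$ are exactly the times at which $|y|=R$. Hence $y\in X$ determines $t_k$ and $\xi_k$, and also $l^k$ if it is collision-less. Define $\Ret y=y(\cdot+t_2)$.

\begin{proposition}\label{prop:X}
Assume \eqref{V}. Then $X$ is compact, and $\Ret$ is a homeomorphism of $X$ that has a symbolic dynamics with set of symbols $\Xi$. If \eqref{L} holds, it also has one with set of symbols $\Xi\times\Par$.
\end{proposition}

\begin{proof}
The outer arcs form a compact family, so their durations lie between two positive constants $T_{\min}$ and $T_{\max}$. On an inner arc $\int|\dot y|^2dt\le\max D_l$, and the duration is at most $\max D_l/\inf_{B_R}w^2$. Thus $X$ is bounded in $H^1_{\rm loc}$, and each $t_k$ is bounded on $X$.

Let $(y_n)$ be a sequence in $X$. Along a subsequence, $y_n\to y$ locally uniformly and weakly in $H^1_{\rm loc}$. By a diagonal argument we may also assume that, for each $k$, the times and angles converge and the symbols are eventually constant. By the energy equation and Fatou's lemma, $V^\ve(y)$ is locally integrable, so $y$ meets the centres on a null set of times. Elsewhere $\ddot y_n=\nabla V^\ve(y_n)$ converges locally uniformly. So $y$ is a collision solution.

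The outer arcs of $y_n$ converge to outer arcs. The inner arcs converge to paths in $\overline B_R$ that belong to the limit classes $K_l$. These paths are minimizers, because $D_l$ is continuous and $\int|\dot y|^2dt$ is weakly lower semicontinuous. Hence $y\in X$, and it follows the limit sequence with the limit times.

This proves that $X$ is compact. It also proves that $t_k$ and $\xi_k$ are continuous functions on $X$. Under \eqref{L} the same is true of $l^k$, by Proposition \ref{prop:nocoll}. In particular the bijection $\Ret$ is a homeomorphism. The map $\pi$ sending $y$ to $(\xi_k)$, or to $(\xi_k,l^k)$ under \eqref{L}, is continuous and satisfies $\pi\circ\Ret=T_r\circ\pi$. Its image is compact and, by Theorem \ref{thm:glue}, contains all periodic sequences. These are dense, so $\pi$ is onto.
\end{proof}

Every $y\in X$ is a classical solution on $[0,T_{\min}]$, so $(y(t),\dot y(t))$ is continuous in $(y,t)\in X\times[0,T_{\min}]$. In the two proofs below we use the rescaling to identify the energy shell of \eqref{eq:resc} with $\mathcal E_h$.

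\begin{proof}[Proof of Theorem \ref{thm:symb}]
All elements of $X$ are collision-less, so the continuous map $y\mapsto(y(0),\dot y(0))$ is injective. It is therefore a homeomorphism onto a compact subset $\Pi_h$ of the section, and it carries $\Ret$ to the first return map. Now apply Proposition \ref{prop:X}. For $(i)$, replace each $l^k$ by its partition. For $(ii)$, note that $\mathfrak I^2=\{(1,0),(0,1)\}$. In this case the symbol names the centre enclosed by the loop of the inner arc.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:coll}]
It remains to place the system of Proposition \ref{prop:X} inside $\mathcal E_h$. Since $X$ is compact and metrizable, there is a continuous surjection $f$ from the Cantor set $C$ onto $X$. The set
\[
\tilde X=\{a\in C^\Z: f(a_{k+1})=\Ret f(a_k)\text{ for all }k\}
\]
is compact and invariant under the shift. The map $a\mapsto f(a_0)$ sends it onto $X$ and carries the shift to $\Ret$. As $C^\Z$ is again a Cantor set, there is a continuous injection $\tau\colon\tilde X\to(0,T_{\min})$.

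Send $a$ to the position and velocity of the solution $f(a_0)$ at time $\tau(a)$. This map is continuous. It is injective, because following the flow backwards to $\partial B_R$ recovers $\tau(a)$. Let $\Pi_h$ be its image. The shift induces on $\Pi_h$ a possibly collisional first return map, and $a\mapsto\pi(f(a_0))$ provides the symbolic dynamics.
\end{proof}

\appendix
\section{The threshold exponent}\label{app}

Fix $j$ with $\al_j<2$, and let $\vt_j$ be a non-degenerate global minimum point of $U_j$. Put
\[
\vt^-=\vt_j,\qquad\vt^+=\vt_j+4\pi,\qquad\beta=1-\al_j/2,\qquad u=\sqrt{\min U_j},
\]
so that $d_j(r)=\sqrt2\,u\,r^\beta/\beta$. We recall the definition of $\bar\al$ from \cite[Section 2]{BTV}.

Zero-energy solutions of $\ddot x=\nabla V_j(x)$ with increasing polar angle correspond, through $v=r^{-\beta}\langle x,\dot x\rangle/\sqrt2$, to solutions of
\begin{equation}\label{eq:v}
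\frac{dv}{d\vt}=\beta\sqrt{U_j(\vt)-v^2},\qquad v^2<U_j(\vt).
\end{equation}
There is exactly one solution $v_-$ that tends to $-u$ as $\vt\downarrow\vt^-$, and exactly one solution $v_+$ that tends to $u$ as $\vt\uparrow\vt^+$. They are separatrices of two saddles in Devaney's phase plane. They vanish at angles $\hat\vt^->\vt^-$ and $\hat\vt^+<\vt^+$, which are respectively an increasing and a decreasing function of the exponent $\al_j$. By definition, $\bar\al(U_j,\vt^-,\vt^+)$ is the infimum of the exponents for which $\hat\vt^->\hat\vt^+$.

\begin{lemma}\label{lem:threshold}
Condition \eqref{Val} implies \eqref{L}.
\end{lemma}

\begin{proof}
Since $\al_j>\bar\al$, we have $\hat\vt^+<\hat\vt^-$. Choose $\hat\vt$ in $(\hat\vt^+,\hat\vt^-)\cap(\vt^-,\vt^+)$, and let $v$ solve \eqref{eq:v} with $v(\hat\vt)=0$. Solutions are increasing and do not cross, so $0\le v<v_+<u$ on $[\hat\vt,\vt^+)$. By the uniqueness of $v_+$, the limit of $v$ at $\vt^+$ is less than $u$. The same argument with $v_-$ applies to the left of $\hat\vt$. Hence $|v|<u$ on all of $[\vt^-,\vt^+]$.

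Define a curve $r(\vt)e^{i\vt}$ on this interval by $r'/r=v/\sqrt{U_j-v^2}$, normalized so that the larger of the radii $r^\pm=r(\vt^\pm)$ equals $1$. Its $\Len_j$-length is
\[
\int_{\vt^-}^{\vt^+}\frac{\sqrt2\,r^\beta U_j}{\sqrt{U_j-v^2}}\,d\vt=\frac{\sqrt2}{\beta}\Big[r^\beta v\Big]_{\vt^-}^{\vt^+}<d_j(r^-)+d_j(r^+).
\]
Both ends lie on the ray of direction $\vt_j$. Close the curve by the segment between them, whose length is $|d_j(r^+)-d_j(r^-)|$. The resulting loop meets the unit circle, winds twice about the origin, and has length less than $2d_j(1)$.
\end{proof}

\begin{remark}
In \cite{BCT} the threshold enters through a theorem of \cite{BTV}: above it, fixed-time minimizers of $\int(\frac12|\dot x|^2+V_j(x))\,dt$ in the sector $[\vt^-,\vt^+]$ are collision-less. We have not used this theorem, but it also yields \eqref{L}. Take the ends at distance $1$ on the two sides of the sector, and allow the time that a zero-energy motion needs to fall along the ray and come back. That motion has action $2d_j(1)$ and is not a minimizer. So a minimizer is a loop whose action, and hence whose length, is less than $2d_j(1)$.
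\end{remark}

\end{document}
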